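\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\rd}{\mathsf{RD}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\var}{Var}

\title{Covariate Adjustment by Arbitrary Machine Learning in Randomized Trials: Valid Inference and the Optimal Precision Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
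Machine learning can improve the precision of a randomized trial, but the usual confidence intervals are justified only if the fitted predictions converge to a limit or are otherwise stable. We remove this requirement for time-to-event and ordinal outcomes with censoring completely at random. We construct an estimator whose Wald intervals have asymptotically exact coverage, uniformly over all prediction algorithms, and are never wider than the unadjusted ones. We also determine how much precision can be guaranteed. Suppose that the algorithm is trained on a fraction $\rho$ of the participants, and consider the variance reduction it would give if its training sample came from outside the trial. Our estimator achieves at least the fraction $\kappa(\rho)=\min_{\ell\ge0}\{(\ell+1)\rho^\ell\}^{-1}$ of that reduction, and we prove that no estimator can guarantee a larger fraction. In particular, training on the trial's own data is asymptotically free for every algorithm if and only if $\rho\le1/2$. When the predictions do converge, the estimator with $\rho\le 1/2$ meets the variance guarantee of Williams, Rosenblum and D\'iaz, and it is efficient if their limit is correct.
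\end{abstract}

\section{Introduction}

The analysis plan of a clinical trial is written before the data are seen. A plan that adjusts for baseline covariates with machine learning therefore commits to a confidence interval without knowing how the algorithm will behave in the trial population. Regulatory guidance asks that an adjusted analysis rest on about the same assumptions as an unadjusted one \citep{FDA}. Ideally, then, the algorithm should affect the width of the interval and nothing else.

\citet{WRD} took a large step toward this goal for time-to-event and ordinal outcomes. Their Theorem~1 states that the targeted estimator of \citet{Moore} has a standard normal Wald statistic in large samples. They assume censoring completely at random, a parametric or cross-fitted outcome regression, regularity of the targeting step, and convergence of the predictions to a fixed function bounded away from zero and one. The limit may be wrong, but it has to exist, and this must be verified separately for each algorithm. Convergence is also assumed in the later work of \citet{VanLancker}, \citet{Bannick} and \citet{Kim}, which covers other estimators and stratified designs. It can fail for nearest neighbors, for interpolating algorithms, and for regressions whose dimension is proportional to the sample size.

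Without convergence, the folds of a cross-fitted estimator may remain dependent. \citet{Qiu} gives non-asymptotic bounds on coverage error in randomized trials, and \citet{He} exhibit non-normal limits for cross-fitted tests. The closest result to ours is that of \citet{Fava}, who proves a central limit theorem without convergence and estimates the correlation between folds. It requires a stability condition and a locality condition on the algorithm. A different route is to hold out a training sample, or to predict each participant from earlier participants only \citep{Luedtke,Bibaut,Li}. With suitable standardization this needs no convergence, but it loses precision. For example, if the algorithm needs $n/2$ observations to predict well, half of the participants receive no useful adjustment.

In Section~\ref{sec:asymp} we present our main theorem, which places no condition on the algorithm. The algorithm and the data distribution may both change with $n$. The theorem gives asymptotically exact Wald intervals and compares their variance with that of an analyst who trains the same algorithm on an external sample of size $\rho n$. For $\rho\le1/2$ we do at least as well as that analyst. For larger $\rho$ we keep the fraction
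\begin{equation}\label{eq:kappa}
\kappa(\rho)=\min_{\ell=0,1,2,\ldots}\frac{1}{(\ell+1)\rho^{\ell}}
\end{equation}
of the analyst's gain. In Section~\ref{sec:lower} we show that this constant cannot be improved, for any $\rho$ and by any estimator.

Several ingredients are borrowed. Regressing on fitted predictions to protect against a loss of precision follows \citet{Cohen} and \citet{Bannick}, and combining several fits by regression is stacking \citep{Breiman}. Subsample averaging is known to limit the influence of single observations \citep{Chen,Soloff}, and \citet{Schuler} combine it with cross-fitting. Our variance estimator is a relative of the resampling estimator of \citet{Fava}. Our normal approximation uses Stein's method with leave-one-out differences, in the spirit of \citet{Chatterjee} and \citet{Nourdin}. The main new ingredient is Lemma~\ref{lem:stable}. It shows that a particular stack of subsample refits makes \emph{any} algorithm insensitive to coordinated perturbations of all the observations, at no cost in predictive accuracy.

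\section{Estimands}

We observe $n$ independent copies $O_1,\ldots,O_n$ of $O=(W,A,\Delta,\widetilde Y)\sim\P$. Here $W$ is a vector of baseline covariates and $A\in\{0,1\}$ is the study arm. The event time is $Y\in\{1,2,\ldots\}$, the censoring time is $C\in\{0,1,\ldots,\infty\}$, and we see $\widetilde Y=\min(Y,C)$ and $\Delta=\one\{Y\le C\}$. An ordinal outcome is the special case in which $C=0$ if the outcome is missing and $C=\infty$ otherwise.

Fix a horizon $K$. Let $S$ be the vector of probabilities $S(k,a)=\P(Y>k\mid A=a)$ for $k\le K$ and $a\in\{0,1\}$. The estimand is $\theta=g(S)$, where $g$ is a fixed function with Lipschitz gradient on $[0,1]^{2K}$. Examples are $S(k,a)$ itself, the risk difference $\rd=S(k,1)-S(k,0)$, the difference in restricted mean survival time, and the Mann--Whitney estimand. The average log-odds ratio is covered when the entries of $S$ stay away from zero and one, by modifying $g$ near the boundary.

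\section{Estimators}

We write $\P f=\int f\,\dd\P$, and use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\P)$. The Euclidean norm is $|\cdot|$. A ratio with zero denominator is set to zero.

\subsection{Prediction algorithms}

A \emph{learner} is any measurable map, possibly randomized, from a sample of $r$ observations to a function $m(u,a,w)\in[0,1]$. We read its output as a guess at the conditional hazard
\[m_*(u,a,W)=\P(L_u=1\mid\widetilde Y\ge u,A=a,W),\qquad L_u=\one\{\widetilde Y=u,\Delta=1\}.\]
Put $S_m(k\mid u,a,w)=\prod_{v=u+1}^k\{1-m(v,a,w)\}$, $\pi_A(a)=\P(A=a)$ and $\Pi_C(u,a)=\P(C\ge u\mid A=a)$. The estimating function of \citet{Moore} is
\[D^{k,a}_m=-\sum_{u=1}^k\frac{\one\{A=a,\widetilde Y\ge u\}}{\pi_A(a)\Pi_C(u,a)}S_m(k\mid u,a,W)\{L_u-m(u,a,W)\}+S_m(k\mid0,a,W)-S(k,a).\]
Let $D_m=\sum_{k,a}\partial_{k,a}g(S)D_m^{k,a}$ and $\sigma^2(m)=\var(D_m)$. We use three reference variances.
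\begin{itemize}[noitemsep]
\item The marginal hazard $m_0(u,a)$ gives the influence function $\phi=D_{m_0}$ of the Kaplan--Meier plug-in estimator, with variance $\sigma^2_\KM$.
\item The true hazard gives the efficient influence function $D_*=D_{m_*}$, with variance $\sigma_*^2$.
\item The \emph{external benchmark} is $\sigma_r^2=E\sigma^2(\widehat m)$, where $\widehat m$ is the output of the learner on $r$ independent draws from $\P$.
\end{itemize}
The benchmark is the variance obtained by using $D_{\widehat m}$ when the training data come from outside the trial. It is also the quantity that the usual $J$-fold cross-fitted variance estimator aims at, with $r=(1-1/J)n$.

\subsection{Stacked out-of-bag estimation}\label{sec:est}

The estimator has four tuning constants: the training size $r$, a probability $q>r/n$, an integer $B$, and a penalty $\lambda\in(0,1)$. Let $\Lambda=\log(1/\lambda)$.
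\begin{enumerate}
\item Compute the Kaplan--Meier plug-in estimate $\widehat\theta_\KM$, its estimated influence function $\widehat\phi$, and $\widehat\sigma^2_\KM=n^{-1}\sum_i\widehat\phi(O_i)^2$.
\item For $j=1,\ldots,2B$, draw independent Bernoulli($q$) labels $\xi_{j1},\ldots,\xi_{jn}$. Split $j$ has training pool $T_j=\{i:\xi_{ji}=1\}$, and the remaining participants form its validation set. Let $\P_j$ denote an average over that validation set.
\item For each $j$, train the learner on $B$ independent simple random samples of size $r$ from $T_j$. Call the fits $\widehat m_{j1},\ldots,\widehat m_{jB}$. If $T_j$ has fewer than $r$ members, set the fits to zero.
\item Turn each fit $m$ into the $d=K(K+3)$ auxiliary covariates $\widehat X_m$ of Appendix~\ref{app:aux}. These measure chance imbalance of the predictions between arms, and between censored and uncensored participants. Stack them as $\widehat X_j=B^{-1/2}(\widehat X_{\widehat m_{j1}},\ldots,\widehat X_{\widehat m_{jB}})$.
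\item In the validation set, regress $\widehat\phi$ on $\widehat X_j$ by ridge regression, and average the fit over penalties on a logarithmic scale:
\[\widehat h_j=\widehat\beta_j^\top\widehat X_j,\qquad \widehat\beta_j=\frac1\Lambda\int_{\lambda^2}^{\lambda}(\P_j\widehat X_j\widehat X_j^\top+sI)^{-1}\P_j(\widehat X_j\widehat\phi)\,\frac{\dd s}{s}.\]
\item Define vectors $\widehat y_j,\zeta_j\in\mathbb R^n$ by
\[\widehat y_{ji}=\frac{(1-\xi_{ji})\widehat h_j(O_i)}{(1-q)\sqrt n},\qquad\zeta_{ji}=\frac{\xi_{ji}-q}{1-q}.\]
Writing $j'=j+B$, compute
\begin{gather*}
\widehat Z=\frac1{2B}\sum_{j=1}^{2B}\sum_{i=1}^n\widehat y_{ji},\qquad \widehat b=\frac1{2B\sqrt n}\sum_{j=1}^{2B}\sum_{i=1}^n\widehat y_{ji}\widehat\phi(O_i),\\
\widehat\Gamma=\frac1B\sum_{j=1}^B\left\{(\widehat y_j^\top\zeta_{j'})(\widehat y_{j'}^\top\zeta_j)+\frac{1-2q}{(1-q)^2}\,\widehat y_j^\top\widehat y_{j'}\right\}.
\end{gather*}
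\item Let $\widehat\gamma$ be the smallest minimizer of $\widehat\sigma^2_\KM-2\gamma\widehat b+\gamma^2\widehat\Gamma$ over $\gamma\in[0,1]$. Let $\widetilde\sigma^2$ be the positive part of the minimum, and set
\[\widetilde\theta=\widehat\theta_\KM-\widehat\gamma\widehat Z/\sqrt n.\]
\end{enumerate}
The statistic $\widehat Z$ is the out-of-bag estimate of the error in $\widehat\theta_\KM$ that is due to chance imbalance, multiplied by $\sqrt n$. The statistic $\widehat b$ estimates its covariance with the scaled Kaplan--Meier error. The statistic $\widehat\Gamma$ estimates its variance, including the part that arises because participants help to predict one another.

\subsection{Asymptotically correct confidence intervals for any learner}\label{sec:asymp}

The law $\P$, the dimension of $W$, the learner and the tuning constants may all depend on $n$. We make the following assumptions.

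\begin{assumption}\label{a:cens}
Treatment is randomized and censoring is completely at random: $A\indep W$ and $C\indep(Y,W)\mid A$.
\end{assumption}
\begin{assumption}\label{a:pos}
For a fixed $\eta>0$, we have $\P(A=a,\widetilde Y\ge K)\ge\eta$ for both arms, and $\sigma_*^2\ge\eta$.
\end{assumption}
\begin{assumption}\label{a:tune}
The tuning constants satisfy $q\to\rho\in(0,1)$, $\lambda\to0$, $\min(n,B)\lambda^{25}\to\infty$ and $(q-r/n)^2\Lambda\to\infty$.
\end{assumption}

Assumption \ref{a:cens} is that of \citet{WRD}, and \ref{a:pos} excludes degenerate trials. Assumption \ref{a:tune} concerns only the analyst's choices. It can be met for any $B\to\infty$ and any $r$ with $\limsup r/n\le\rho$, including $r=\lfloor\rho n\rfloor$.

\begin{theorem}\label{thm:main}
Assume \ref{a:cens}--\ref{a:tune}. For every sequence of learners the following hold.
\begin{enumerate}[label=(\alph*)]
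\item We have $\sigma_*^2-o_P(1)\le\widetilde\sigma^2\le\widehat\sigma^2_\KM$ and
\[\sqrt n(\widetilde\theta-\theta)/\widetilde\sigma\rightsquigarrow N(0,1).\]
\item For every $c<\infty$, both $E\widetilde\sigma^2$ and $E\min\{n(\widetilde\theta-\theta)^2,c\}$ are at most
\[\sigma^2_\KM-\kappa(\rho)\,(\sigma^2_\KM-\sigma_r^2)+o(1).\]
For $\rho\le1/2$ this bound equals $\sigma_r^2+o(1)$.
\item Suppose that $\rho\le1/2$ and that $\|\widehat m(u,a,\cdot)-m_1(u,a,\cdot)\|=o_P(1)$ for all $u\le K$ and $a$, for some nonrandom $m_1$ with values in $[0,1]$. Then $\widetilde\sigma^2\le\sigma^2(m_1)+o_P(1)$. If $m_1=m_*$, then $\widetilde\sigma^2=\sigma_*^2+o_P(1)$.
\end{enumerate}
\end{theorem}

The sequences in Theorem~\ref{thm:main} are arbitrary. Hence the coverage of $\widetilde\theta\pm1.96\,\widetilde\sigma/\sqrt n$ tends to 95\% uniformly over all learners and all laws satisfying \ref{a:cens} and \ref{a:pos}. The variance $\widetilde\sigma^2$ need not converge to a constant. The proof shows that the estimator is then asymptotically normal conditionally on this variance.

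Part (c) compares the result with Theorem~1 of \citet{WRD}, whose asymptotic variance is $\sigma^2(m_1)$; a targeting step can be counted as part of the learner. Their convergence assumption is now used only to name the variance. Their conditions on the bounds of the limit and on the targeting step are not needed.

\subsection{The precision gain cannot be improved}\label{sec:lower}

For $\rho\le1/2$ we have $\kappa(\rho)=1$. A larger constant is ruled out by the efficiency bound, applied to a learner that returns $m_*$. The next theorem treats the remaining range.

\begin{theorem}\label{thm:lower}
Let $\rho\in[1/2,1)$, $r=\lfloor\rho n\rfloor$ and $\kappa'>\kappa(\rho)$, and let $\theta$ be a risk difference. There are a horizon $K$, a constant $c$, a sequence of learners, and classes $\mathcal P_n$ of uncensored trials satisfying \ref{a:cens} and \ref{a:pos}, such that every sequence of estimators $\widehat\theta$ satisfies
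\[\liminf_{n\to\infty}\ \sup_{\P\in\mathcal P_n}\Big[E\min\{n(\widehat\theta-\theta)^2,c\}-\big\{\sigma^2_\KM-\kappa'(\sigma^2_\KM-\sigma_r^2)\big\}\Big]>0.\]
If $\kappa'>1/(2\rho)$, the trials can be chosen with 1:1 allocation and an ordinal outcome with four levels.
\end{theorem}

The estimators in Theorem~\ref{thm:lower} are unrestricted, and may depend on the learner and on $\mathcal P_n$. The training fractions of 3-, 5- and 10-fold cross-fitting give $\kappa=0.75$, $0.49$ and $0.26$ (to two decimals).

Taking $\kappa'=1$ has the following consequence for $\rho>1/2$. Even under 1:1 allocation, no procedure has both a standard normal Wald statistic and an estimated variance at most $\sigma_r^2+o_P(1)$ for all learners and laws. So with three or more folds, the variance that cross-fitting aims at cannot be justified uniformly without a condition on the learner, whichever point estimator is used.

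\section{Recommendations and future directions}

When nothing is known about the learner, the results support training on half of the participants. That is the largest fraction for which the full external benchmark can be guaranteed. A larger fraction improves the guarantee only if the learner's variance reduction grows enough to offset the factor $\kappa(\rho)$.

Our results are asymptotic, and we report no simulations. The proof bounds the main error term only by a multiple of $\{(q-r/n)\sqrt\Lambda\}^{-1}$, which decreases logarithmically in $\min(n,B)$. The procedure also needs $2B^2$ refits. We have not optimized the exponent in \ref{a:tune}, and practical tuning in small trials needs numerical study.

For $\rho>2/3$, the examples that attain $\kappa(\rho)$ use unequal allocation and many outcome levels. We do not know the best constant in that range for a fixed 1:1 design. Stratified randomization, continuous time and informative censoring are also left for future work.

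\appendix

\section{Auxiliary covariates and efficiency theory}\label{app:aux}

In Appendices~\ref{app:aux} and \ref{app:main}, $\lesssim$ hides constants that depend only on $K$, $g$, $\eta$ and $\rho$, and $n$ is large. The Kaplan--Meier influence function is
\[D^{k,a}_{m_0}=-\sum_{u=1}^k\frac{\one\{A=a,\widetilde Y\ge u\}}{\P(A=a,\widetilde Y\ge u)}\{L_u-m_0(u,a)\}\prod_{v\le k,\,v\ne u}\{1-m_0(v,a)\}.\]
We obtain $\widehat\phi$ from $\phi$ by substituting sample proportions for the marginal probabilities.

Let $t$ index the following steps. The treatment step has $Q_t=1$ and $R_t=A$. The censoring step $t=(u,a)$, for $0\le u<K$, has $Q_t=\one\{A=a,Y>u,C\ge u\}$ and $R_t=\one\{\widetilde Y=u,\Delta=0\}$. All of these variables are observed. Let $p_t=\P(R_t=1\mid Q_t=1)$. By \ref{a:cens} we have $\P(R_t=1\mid Q_t=1,W)=p_t$, and by \ref{a:pos} we have $\P(Q_t=1)\ge\eta$.

The vector $X_m$ has coordinates
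\begin{equation}\label{eq:X}
Q_t(R_t-p_t)\big[f(W)-E\{f(W)\mid Q_t=1\}\big].
\end{equation}
For the treatment step, $f$ ranges over $S_m(k\mid0,a,\cdot)$ for all $k$ and $a$. For the step $(u,a)$, it ranges over $S_m(k\mid u,a,\cdot)$ for $u<k\le K$. Thus $\P X_m=0$ and $|X_m|^2\le d$. The vector $\widehat X_m$ replaces $p_t$ and the conditional mean in \eqref{eq:X} by their averages in the validation set.

\begin{lemma}\label{lem:eff}
There is a vector $\beta_0$ with $|\beta_0|\lesssim1$ such that $\|\phi-\beta_0^\top X_m\|^2\le\sigma^2(m)$ for every $m$. Moreover, $D_*$ is orthogonal to every coordinate of every $X_m$, and $\langle D_*,\phi\rangle=\sigma_*^2$.
\end{lemma}

\begin{proof}
We use the augmentation identity of \citet{Robins}:
\begin{align*}
D^{k,a}_m={}&\frac{\one\{A=a,Y>k,C\ge k\}}{\pi_A(a)\Pi_C(k,a)}-S(k,a)-\frac{\one\{A=a\}-\pi_A(a)}{\pi_A(a)}S_m(k\mid0,a,W)\\
&+\sum_{u=0}^{k-1}\frac{Q_{u,a}(R_{u,a}-p_{u,a})}{\pi_A(a)\Pi_C(u+1,a)}S_m(k\mid u,a,W).
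\end{align*}
To check it, substitute
\[\one\{\widetilde Y\ge u\}(m-L_u)=\one\{Y>u,C\ge u\}-\one\{\widetilde Y\ge u\}(1-m)\]
in the definition of $D_m^{k,a}$. Then collect terms, using $\one\{A=a,\widetilde Y\ge u\}=Q_{u-1,a}(1-R_{u-1,a})$ and $\Pi_C(u+1,a)=\Pi_C(u,a)(1-p_{u,a})$.

Subtracting the identity for $m_0$ gives $D_m=\phi-\beta_0^\top X_m+N_m$. Here $\beta_0$ is bounded and does not depend on $m$, and $N_m$ is a linear combination of the variables $Q_t(R_t-p_t)$.

Reveal the data in the order: $W$, then $A$, then censoring and events alternately in time. Martingale differences at different steps are orthogonal. Hence $Q_t(R_t-p_t)$ is orthogonal to the coordinates of $X_m$ from other steps. It is orthogonal to those from the same step by the centering in \eqref{eq:X}. It is orthogonal to $\phi$ by the martingale argument with $W$ omitted from the filtration. This proves the first claim.

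Finally, $D_*$ is a function of $W$ plus martingale differences at the event steps. It is therefore orthogonal to $Q_t(R_t-p_t)f(W)$ for every bounded $f$. The coordinates of $X_m$, and $\phi-D_*$, are sums of such variables.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $T=\{i:\xi_i=1\}$ be a generic training pool and put $\zeta_i=(\xi_i-q)/(1-q)$. We write $\Es$ for expectation over the labels with the data held fixed, and $E$ for expectation over everything. The variables $1$, $\zeta_i$ and $\zeta_i\zeta_l$ ($i<l$) are orthogonal, and $\Es\zeta_i^2=q/(1-q)$. For any function $f$ of the labels with values in a Hilbert space, direct calculation and Bessel's inequality give
\begin{equation}\label{eq:bessel}
\begin{gathered}
\Es f-\Es(f\mid\xi_i=0)=\Es(\zeta_if),\qquad\sum_i\|\Es(\zeta_if)\|^2\le\frac{q}{1-q}\Es\|f-\Es f\|^2,\\
\sum_{i\ne l}\|\Es(\zeta_i\zeta_lf)\|^2\le\frac{2q^2}{(1-q)^2}\Es\|f\|^2 .
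\end{gathered}
\end{equation}

\subsection{The stack is insensitive to perturbations}

We first define a population version of $\widehat h_j$. Put $\epsilon=(q-r/n)/2$. Given any $T\subset\{1,\ldots,n\}$, retain each of its members independently with probability $1-\epsilon$. Train the learner on a simple random sample of $r$ retained members, obtaining $m$. Define an operator on $L_2(\P)$ by $\mathcal Kf=X_m^\top\P(X_mf)$, and set $\mathcal K=0$ if fewer than $r$ members are retained. This operator is positive semidefinite, has trace at most $d$, and satisfies $\sup_o|\mathcal Kf(o)|\le d\|f\|$.

Let $\Es'$ average over the thinning, the sampling and the learner's own randomness, and let $\G_T=\Es'\mathcal K$. Define
\begin{equation}\label{eq:h}
h_T=\frac1\Lambda\int_{\lambda^2}^\lambda\G_T(\G_T+s)^{-1}\phi\,\frac{\dd s}{s}=\phi-\frac1\Lambda\int_{\lambda^2}^\lambda(\G_T+s)^{-1}\phi\,\dd s.
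\end{equation}
The function $h_T$ depends only on $(O_i)_{i\in T}$, and $\P h_T=0$. By Lemma~\ref{lem:eff} it is orthogonal to $D_*$.

\begin{lemma}\label{lem:stable}
There are constants $a_n\ge1$ and $\varepsilon_n$, with $a_n^3=o(n)$ and $\varepsilon_n\to0$, such that $v_T=h_T$ satisfies the following for every data set, every $T$ and every $e\in\mathbb R^n$:
\begin{gather}
\|v_T\|\lesssim1,\qquad\sup_ov_T(o)^2\le a_n,\qquad\sup_o\sum_i\{v_T(o)-v_{T\setminus i}(o)\}^2\le a_n,\label{eq:c1}\\
\Big\|\sum_ie_i(v_T-v_{T\setminus i})\Big\|\le\varepsilon_n|e|+a_n\max_i|e_i|.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\G=\G_T$, $\G_i=\G_{T\setminus i}$, $H_i=\G-\G_i$, $\R_s=(\G+s)^{-1}$ and $\R_{s,i}=(\G_i+s)^{-1}$. Let $\xi'_i$ be the retention indicators and put $\zeta_i'=(\xi_i'-1+\epsilon)/\epsilon$. Removing $i$ from $T$ amounts to conditioning on $\xi'_i=0$. So \eqref{eq:bessel}, with $1-\epsilon$ in place of $q$, gives $H_i=\Es'(\zeta_i'\mathcal K)$ and
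\[\sum_i\|H_i\|_{\mathrm{HS}}^2\le d^2/\epsilon,\qquad\sup_o\sum_i\{H_if(o)\}^2\le d^2\|f\|^2/\epsilon,\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. We also have the resolvent identity
\begin{equation}\label{eq:res}
\R_{s,i}-\R_s=\R_sH_i\R_{s,i}=\R_sH_i\R_s+\R_sH_i\R_sH_i\R_{s,i}.
\end{equation}

From \eqref{eq:h}, $\|h_T\|\le\|\phi\|$ and $\sup|h_T|\le d\|\phi\|\lambda^{-2}$. Next,
\[\G\R_s\phi-\G_i\R_{s,i}\phi=H_i\R_s\phi+\G_i(\R_s-\R_{s,i})\phi.\]
For $s\ge\lambda^2$ and at every point $o$, the sum over $i$ of the squares of these functions is $\lesssim\lambda^{-8}/\epsilon$. Averaging over $s$ proves \eqref{eq:c1} with $a_n$ a constant multiple of $\lambda^{-8}/\epsilon$. By \ref{a:tune}, $a_n^3=o(n)$.

For \eqref{eq:c2}, take $|e|=1$ and put $H=\sum_ie_iH_i$. By \eqref{eq:h} and \eqref{eq:res},
\[\sum_ie_i(h_T-h_{T\setminus i})=\frac1\Lambda\int_{\lambda^2}^\lambda\R_sH\R_s\phi\,\dd s+\mathrm{Rem},\qquad\|\mathrm{Rem}\|\lesssim\max_i|e_i|\,\lambda^{-4}/\epsilon.\]
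Now $\epsilon H=\Es'(U\mathcal K)$, where $U=\sum_ie_i(\xi_i'-1+\epsilon)$. We have $\Es'U^2\le1/4$, and Hoeffding's inequality bounds the probability of $|U|>x$ by $2e^{-2x^2}$. With $x=\sqrt{2\Lambda}$, the Cauchy--Schwarz inequality gives $\Es'|U|\one\{|U|>x\}\le\lambda^2$. Since $0\preceq\mathcal K\preceq dI$, it follows that
\[\pm\epsilon H\preceq x\G+d\lambda^2I\preceq(x+d)(\G+\lambda^2I).\]
Multiply by $\R_s$ on both sides and integrate. Because $\int_{\lambda^2}^\infty\R_s^2\,\dd s=(\G+\lambda^2)^{-1}$, we get
\[\pm\epsilon\int_{\lambda^2}^\lambda\R_sH\R_s\,\dd s\preceq(x+d)I.\]
So \eqref{eq:c2} holds with $\varepsilon_n=\|\phi\|(\sqrt{2\Lambda}+d)/(\epsilon\Lambda)$, which tends to zero by \ref{a:tune}.
\end{proof}

\subsection{A central limit theorem for out-of-bag sums}

Let $v_T$ be a vector of functions, of fixed dimension, that depends only on $(O_i)_{i\in T}$. Suppose that $\P v_T=0$ and that each coordinate satisfies \eqref{eq:c1} and \eqref{eq:c2}. Define
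\begin{gather*}
y_i=\frac{(1-\xi_i)v_T(O_i)}{(1-q)\sqrt n},\qquad c_i=\Es y_i=\frac{\Es v_{T\setminus i}(O_i)}{\sqrt n},\qquad M_{il}=\one\{i\ne l\}\,\Es(y_i\zeta_l),\\
Z=\sum_ic_i,\qquad\Omega=\sum_ic_ic_i^\top+\sum_{i,l}M_{il}M_{li}^\top.
\end{gather*}
Given $T$ and the data in $T$, the remaining observations are independent draws from $\P$. Therefore
\begin{equation}\label{eq:hold}
E\Big|\sum_iy_i\Big|^2\lesssim1,\qquad E\Big|(1-q)\sum_iy_iy_i^\top-\P v_Tv_T^\top\Big|^2\lesssim a_n/n.
\end{equation}

\begin{proposition}\label{prop:clt}
The pair $(Z,\Omega)$ is tight. In every subsequential limit, $\Omega$ is positive semidefinite and $Z\mid\Omega\sim N(0,\Omega)$.
\end{proposition}

\begin{proof}
Let $\Theta$ collect all the $c_i$ and $M_{il}$ in one Euclidean vector. It is the image $\mathcal Ly$ of the function $\xi\mapsto y$ under a linear map, and $|\mathcal Ly|^2\lesssim\Es|y|^2$ by \eqref{eq:bessel}. By \eqref{eq:hold}, there is a constant $C_0$ such that $|\Theta|^2\le C_0$ with probability tending to one. Since $|\Omega|\le|\Theta|^2$ and $E|Z|^2\lesssim1$, tightness follows.

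A superscript $(l)$ denotes a statistic computed from
\[y_i^{(l)}=\one\{i\ne l\}\frac{(1-\xi_i)v_{T\setminus l}(O_i)}{(1-q)\sqrt n}\]
in place of $y_i$. Such a statistic does not depend on $O_l$.

\emph{Step 1: deleting one observation.} By \eqref{eq:bessel}, $c_i-c_i^{(l)}=M_{il}$ for $i\ne l$. Also, $M_{ik}-M_{ik}^{(l)}=\Es(y_i\zeta_k\zeta_l)$ for distinct $i,k,l$. The entries of $\Theta^{(l)}$ with an index equal to $l$ are zero. Since $\Es(y_l\zeta_l)=-qc_l/(1-q)$, we have
\[Z-Z^{(l)}=c_l+\sum_iM_{il}=\frac{c_l}{1-q}+\Es\Big(\zeta_l\sum_iy_i\Big).\]
Thus \eqref{eq:bessel} and \eqref{eq:hold} give
\begin{equation}\label{eq:infl}
E\sum_l\big\{|Z-Z^{(l)}|^2+|\Theta-\Theta^{(l)}|^2\big\}\lesssim1.
\end{equation}

\emph{Step 2: deleting observations with weights.} Fix a vector $t$, on which constants may now depend, and put $e_l=t^\top c_l$. Then $E|e|^2\lesssim1$ and $\max_l|e_l|\lesssim\sqrt{a_n/n}$. We claim that
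\begin{equation}\label{eq:dir}
E\Big|\sum_le_l(\Theta-\Theta^{(l)})\Big|\to0.
\end{equation}
It suffices to treat one coordinate of $v_T$ at a time. The sum in \eqref{eq:dir} is the image under $\mathcal L$ of the vector with entries
\[\frac{1-\xi_i}{(1-q)\sqrt n}\{e^\top x_T(O_i)+e_iv_T(O_i)\},\qquad\text{where }x_T=(v_T-v_{T\setminus l})_{l\le n}.\]
The squared length of this vector is at most a constant multiple of
\[\|e^\top x_T\|^2+|e|^2F_T+|e|^2a_n/n,\]
where $F_T$ is the Frobenius norm of $n^{-1}\sum_{i\notin T}\{x_T(O_i)x_T(O_i)^\top-\P x_Tx_T^\top\}$. By \eqref{eq:c1}, $EF_T^2\le a_n^2/n\to0$. Inequality \eqref{eq:c2} holds for all $e$ simultaneously, so it applies to our random $e$ and gives $\|e^\top x_T\|\lesssim\varepsilon_n|e|+\sqrt{a_n^3/n}$. The Cauchy--Schwarz inequality now yields \eqref{eq:dir}.

\emph{Step 3: Stein's identity.} Put $z=t^\top Z$ and $\omega=t^\top\Omega t$. Let $G(z,\Theta)$ be bounded, together with its first and second derivatives, uniformly in $n$. Write $G_z$ for its partial derivative in $z$. The variable $e_l$ has mean zero given the observations other than $O_l$, so
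\[E(zG)=\sum_lE\{e_l(G-G^{(l)})\}.\]
Expand $G^{(l)}$ around $(z,\Theta)$. By \eqref{eq:infl}, the second-order terms contribute $O(\sqrt{a_n/n})$. By \eqref{eq:dir}, the first-order term in $\Theta$ contributes $o(1)$.

For the first-order term in $z$, use $e_l=e_l^{(i)}+t^\top M_{li}$ for $i\ne l$. This gives
\[\sum_le_l(z-z^{(l)})=\omega+\sum_i\frac{w_i(O_i)}{\sqrt n},\qquad w_i=\Es\sum_le_l^{(i)}\,t^\top(v_{T\setminus i}-v_{T\setminus\{i,l\}}).\]
The function $w_i$ does not depend on $O_i$, and $\P w_i=0$. By \eqref{eq:c2}, $\max_iE\|w_i\|^2\to0$. Hence, by \eqref{eq:infl},
\[\Big|E\Big\{G_z\sum_i\frac{w_i(O_i)}{\sqrt n}\Big\}\Big|=\Big|\sum_iE\Big\{\frac{w_i(O_i)}{\sqrt n}(G_z-G_z^{(i)})\Big\}\Big|\lesssim\max_i(E\|w_i\|^2)^{1/2}\to0.\]
We conclude that $E(zG)-E(\omega G_z)\to0$. The error depends on $G$ only through the bounds on $G$ and its derivatives.

\emph{Step 4: characteristic functions.} Let $\chi$ be a smooth function equal to one on $[0,C_0]$ and to zero beyond $C_0+1$. Let $\varphi$ be smooth and compactly supported. For $s\in[0,1]$, apply Step~3 to
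\[G_s=\exp(\mathrm isz+s^2\omega/2)\,\varphi(\Omega)\,\chi(|\Theta|^2).\]
This is allowed because $\Omega$ is a quadratic function of $\Theta$ with $|\Omega|\le|\Theta|^2$. We obtain
\[\frac{\dd}{\dd s}EG_s=E\{(\mathrm iz+s\omega)G_s\}\to0\]
uniformly in $s$, and so $EG_1-EG_0\to0$. Every subsequential limit therefore satisfies $E\{e^{\mathrm iz+\omega/2}\varphi(\Omega)\}=E\varphi(\Omega)$ for all such $\varphi$. That is, $E(e^{\mathrm it^\top Z}\mid\Omega)=e^{-t^\top\Omega t/2}$. The left side has modulus at most one, so $\Omega\succeq0$.
\end{proof}

The constant \eqref{eq:kappa} enters through the following bounds.

\begin{lemma}\label{lem:var}
For scalar $v_T$ as above,
\[EZ^2\le\frac{E\|v_T\|^2}{\kappa(q)}+o(1),\qquad\Omega\le\max\Big(1,\frac q{1-q}\Big)\Es\|v_T\|^2+o_P(1).\]
\end{lemma}

\begin{proof}
Put $f_i=v_{T\setminus i}(O_i)/\sqrt n$. By \eqref{eq:hold}, $\sum_i\Es f_i^2=(1-q)\Es|y|^2$ differs from $\Es\|v_T\|^2$ by a term that tends to zero in mean.

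For fixed $T$, take the orthogonal decomposition $f_i=\sum_Vf_{i,V}$ of \citet{Hoeffding} in the observations, indexed by $V\subset\{1,\ldots,n\}$. The component $f_{i,V}$ vanishes unless $i\in V$ and $V\setminus i\subset T$. The latter event has probability $q^{|V|-1}$. Two applications of the Cauchy--Schwarz inequality give
\[EZ^2=\sum_VE\Big(\sum_{i\in V}\Es f_{i,V}\Big)^2\le\sum_V|V|\,q^{|V|-1}\sum_{i\in V}Ef_{i,V}^2\le\frac1{\kappa(q)}\sum_iEf_i^2.\]

For the second claim, note that $\Omega\le\sum_i(c_i^2+\sum_lM_{il}^2)$, where $c_i=\Es f_i$ and $M_{il}=\Es(f_i\zeta_l)$. Apply \eqref{eq:bessel} to each $f_i$.
\end{proof}

\subsection{The estimator and its population version}

From now on take $v_T=(D_*,\phi,h_T)$, and index its coordinates by $*$, $\phi$ and $h$. The first two are bounded and do not depend on $T$, so they also satisfy \eqref{eq:c1} and \eqref{eq:c2}.

\begin{lemma}\label{lem:approx}
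We have $\sqrt n(\widehat\theta_\KM-\theta)=Z_\phi+o_P(1)$ and
\[(\widehat Z,\widehat\sigma^2_\KM,\widehat b,\widehat\Gamma)=(Z_h,\Omega_{\phi\phi},\Omega_{\phi h},\Omega_{hh})+o_P(1).\]
Moreover, up to a term that tends to zero in mean,
\begin{equation}\label{eq:gain}
\|\phi-h_{T_j}\|^2\le\frac1B\sum_{b=1}^B\sigma^2(\widehat m_{jb}).
\end{equation}
\end{lemma}

\begin{proof}
Write $O_L(a)$ for a variable whose $p$th moment is $O(a^p)$ for every $p$. An average of order $n$ independent, centered, uniformly bounded Euclidean vectors is $O_L(n^{-1/2})$, whatever their dimension. By \ref{a:pos}, all sample proportions that appear in denominators are bounded away from zero outside an event of exponentially small probability. On that event, all statistics are bounded by a power of $n$. The delta method therefore gives the expansion of $\widehat\theta_\KM$, and $\sup|\widehat\phi-\phi|=O_L(n^{-1/2})$. The claim for $\widehat\sigma^2_\KM$ follows.

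Fix a split $j$, drop it from the notation, and condition on its training pool and its fits. Let $X$ be the stacked vector built from \eqref{eq:X}, so that $|X|^2\le d$. Then $\sup|\widehat X-X|=O_L(n^{-1/2})$. Before scaling by $B^{-1/2}$, a coordinate of $\sum_{i\notin T}(\widehat X-X)(O_i)$ equals
\[-(\widehat p_t-p_t)\sum_{i\notin T}Q_t(O_i)\big[f(W_i)-E\{f(W)\mid Q_t=1\}\big].\]
Hence $\sum_{i\notin T}(\widehat X-X)(O_i)=O_L(1)$.

Define $\beta$ as in step~5 of Section~\ref{sec:est}, with $(\P,X,\phi)$ in place of $(\P_j,\widehat X,\widehat\phi)$. The Gram matrices and cross-moments differ by $O_L(n^{-1/2})$. Thus $|\beta|\lesssim\lambda^{-2}$ and $\widehat\beta-\beta=O_L(n^{-1/2}\lambda^{-4})$. It follows that both
\[\sup|\widehat h-\beta^\top X|\qquad\text{and}\qquad n^{-1/2}\sum_{i\notin T}(\widehat h-\beta^\top X)(O_i)\]
are $O_L(n^{-1/2}\lambda^{-4})$.

The function $\beta^\top X$ is given by \eqref{eq:h} with $\G_T$ replaced by the operator $\widehat\G f=X^\top\P(Xf)$. Given the data and $T$, this operator is an average of $B$ independent operators with trace at most $d$. Their common mean agrees with $\G_T$ up to the event that thinning leaves fewer than $r$ members. Since $q(1-\epsilon)\ge r/n+\epsilon$, that event has probability at most $e^{-2n\epsilon^2}$. By the resolvent identity,
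\begin{equation}\label{eq:mc}
E\|\beta^\top X-h_T\|^2\lesssim\lambda^{-4}(B^{-1}+e^{-2n\epsilon^2})\to0.
\end{equation}
The function $\beta^\top X-h_T$ is centered and does not depend on the validation data. Let $y$ denote the $h$ coordinate of $(y_i)_{i\le n}$. We have shown that
\begin{equation}\label{eq:yhat}
E|\widehat y-y|^2\to0,\qquad E\Big|\sum_i(\widehat y_i-y_i)\Big|\to0.
\end{equation}

The vector $\zeta_{j'}$ is independent of $(\widehat y_j,y_j)$, so $E\{(\widehat y_j-y_j)^\top\zeta_{j'}\}^2\lesssim E|\widehat y_j-y_j|^2$. The same holds with $j$ and $j'$ exchanged. By \eqref{eq:yhat} and the Cauchy--Schwarz inequality, replacing $(\widehat y,\widehat\phi)$ by $(y,\phi)$ changes each of $\widehat Z$, $\widehat b$ and $\widehat\Gamma$ by a term that tends to zero in mean.

After this replacement, each statistic is an average of at least $B$ terms that are independent given the data. Each term has second moment $\lesssim\lambda^{-8}=o(B)$. The conditional means for $\widehat Z$ and $\widehat b$ are $Z_h$ and $\Omega_{\phi h}$. For $\widehat\Gamma$, the $h$ coordinates satisfy
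\[\Es\{(y_j^\top\zeta_{j'})(y_{j'}^\top\zeta_j)\}=\sum_{i,l}M_{il}M_{li}+\frac{q^2}{(1-q)^2}\sum_ic_i^2,\qquad\Es(y_j^\top y_{j'})=\sum_ic_i^2.\]
So its conditional mean is $\Omega_{hh}$.

For \eqref{eq:gain}, compare the population ridge solution at a penalty $s\le\lambda$ with the coefficient $B^{-1/2}(\beta_0,\ldots,\beta_0)$. By Lemma~\ref{lem:eff} and convexity, the squared residual norm of the ridge solution is at most $B^{-1}\sum_b\sigma^2(\widehat m_b)+\lambda|\beta_0|^2$. Average over $s$, use convexity again, and apply \eqref{eq:mc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove each claim along a further subsequence of an arbitrary subsequence. We may therefore assume that $(Z,\Omega)$ converges in law to some $(\bar Z,\bar\Omega)$. We may also assume that the bounded constants $\sigma_*^2$, $\sigma^2_\KM$, $\sigma_r^2$, $E\|h_T\|^2$ and $E\langle\phi,h_T\rangle$ converge.

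By \eqref{eq:hold} and Lemma~\ref{lem:eff}, the following hold up to $o_P(1)$:
\begin{equation}\label{eq:entries}
\Omega_{**}=\Omega_{*\phi}=\sigma_*^2,\qquad\Omega_{*h}=0,\qquad\Omega_{\phi\phi}=\sigma^2_\KM,\qquad\Omega_{\phi h}=\Es\langle\phi,h_T\rangle.
\end{equation}
Let $V(\gamma)=\bar\Omega_{\phi\phi}-2\gamma\bar\Omega_{\phi h}+\gamma^2\bar\Omega_{hh}$, and let $\bar\gamma$ be its smallest minimizer on $[0,1]$. The minimum is a continuous function of $\bar\Omega$. The minimizer is continuous where $\bar\Omega_{hh}>0$, and $\bar Z_h=0$ almost surely where $\bar\Omega_{hh}=0$. Proposition~\ref{prop:clt}, Lemma~\ref{lem:approx} and the continuous mapping theorem give
\[\big(\sqrt n(\widetilde\theta-\theta),\ \widetilde\sigma^2\big)\rightsquigarrow\big(\bar Z_\phi-\bar\gamma\bar Z_h,\ V(\bar\gamma)\big).\]
Given $\bar\Omega$, the first coordinate of the limit is $N(0,V(\bar\gamma))$.

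(a) By \eqref{eq:entries}, the variance of $\bar Z_*$ and its covariance with $\bar Z_\phi-\bar\gamma\bar Z_h$, given $\bar\Omega$, both equal $\lim\sigma_*^2$. The Cauchy--Schwarz inequality gives $V(\bar\gamma)\ge\lim\sigma_*^2\ge\eta$. This proves the lower bound on $\widetilde\sigma^2$ and the normal limit. The upper bound holds because $\gamma=0$ is allowed in step~7.

(b) Write $\kappa=\kappa(\rho)\in(0,1]$; the function \eqref{eq:kappa} is continuous on $(0,1)$. By Fatou's lemma and Lemma~\ref{lem:var}, $E\bar\Omega_{hh}=E\bar Z_h^2\le\lim E\|h_T\|^2/\kappa$. Hence
\begin{align*}
EV(\bar\gamma)\le EV(\kappa)&\le\lim\big[\sigma^2_\KM-\kappa\,E\{2\langle\phi,h_T\rangle-\|h_T\|^2\}\big]\\
&=\lim\big[\sigma^2_\KM-\kappa\{\sigma^2_\KM-E\|\phi-h_T\|^2\}\big].
\end{align*}
Outside an event of vanishing probability that depends only on the labels, each $\widehat m_{jb}$ is trained on $r$ independent draws from $\P$. So \eqref{eq:gain} gives $E\|\phi-h_T\|^2\le\sigma_r^2+o(1)$. The truncated risk has a limit that is at most $EV(\bar\gamma)$. Also $E\widetilde\sigma^2\to EV(\bar\gamma)$, because $\widetilde\sigma^2\le\widehat\sigma^2_\KM$ is uniformly integrable. This proves (b).

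(c) Take $\gamma=1$. Since $\rho\le1/2$, the second bound of Lemma~\ref{lem:var} and \eqref{eq:entries} give $\widetilde\sigma^2\le\Es\|\phi-h_T\|^2+o_P(1)$. The map $m\mapsto\sigma^2(m)$ is bounded and Lipschitz in $L_2(\P)$, so $E|\sigma^2(\widehat m)-\sigma^2(m_1)|\to0$. Now apply \eqref{eq:gain}. The case $m_1=m_*$ follows by combining this bound with (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Rescaling the estimand does not affect the claim, so we take $\theta=2\,\rd$. Notation introduced in this appendix is local to it.

\emph{Step 1: a family of trials.} Fix $\pi\in(0,1)$, $\mu>0$, $\delta\in(0,1/2]$ and $H>0$. Let $\P(A=1)=\pi$, and let $W$ be uniform on $n_0=\lceil(n+n^{2/3})/\mu\rceil$ values, which we call cells. Each cell $w$ has a type $\tau_w$ from a finite set. A type specifies a number $u(\tau)\in\{-1,0,1\}$ and, for each arm, a distribution on a set of $K$ labels.

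The outcome is a pair $(Y_1,Y_2)$ whose components are independent given $(W,A)$. The component $Y_2$ is a label drawn from the distribution specified by $\tau_W$ and $A$. The component $Y_1$ takes values $\pm1$, with
\[E(Y_1\mid W,A)=\delta u(\tau_W)+\theta(A-\pi).\]
Number the $2K$ possible pairs so that $Y>K$ exactly when $Y_1=1$. Then $\theta=2\,\rd$ at time $K$. Let $\mathcal P_n$ contain the laws for all assignments of types and all $|\theta|\le H/\sqrt n$. For large $n$ they satisfy \ref{a:cens} and \ref{a:pos}.

We bound the supremum over $\mathcal P_n$ below by a prior average. Let $\nu$ be a distribution on types under which $u$ has mean zero. Let $\psi$ be another function of the type with mean zero. Give $\sqrt n\theta/H$ the density $\frac{15}{16}(1-x^2)^2$ on $[-1,1]$, which has Fisher information $10$. Given $\theta$, draw the types independently from $(1+\theta\delta\psi)\nu$.

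Let $E_\mu$ refer to a single cell with type drawn from $\nu$, with $\theta=0$, and with $N\sim\mathrm{Poisson}(\mu)$ participants. Let $\widehat u$ and $\widehat\psi$ be the posterior means of $u$ and $\psi$ under $\nu$, given the arms and labels of those participants. Put
\[U=\sum_{i\le N}(A_i-\pi),\qquad v=\pi(1-\pi),\qquad\mathcal J=E_\mu(\widehat\psi-U\widehat u)^2.\]
Steps 2 and 3 show that the conclusion of the theorem holds, for small $\delta$ and large $H$, whenever
\begin{equation}\label{eq:crit}
\mathcal J<\kappa'\mu v\,E_{\rho\mu}\widehat u^2.
\end{equation}

\emph{Step 2: the learner.} For each cell, the learner computes $\widehat u_w$ from the training participants in that cell. It returns hazard zero before time $K$, and hazard $(1-\delta\widehat u_w)/2$ at time $K$, in both arms. Then
\[D_{\widehat m}=\frac{A-\pi}{v}(Y_1-\delta\widehat u_W)-\theta.\]
The number of training participants in a given cell converges in law to Poisson($\rho\mu$), and $E_{\rho\mu}(u\widehat u)=E_{\rho\mu}\widehat u^2$. So the prior mean of $\sigma_r^2$ tends to $(1-\delta^2E_{\rho\mu}\widehat u^2)/v$, while that of $\sigma^2_\KM$ tends to $1/v$. The prior mean of the term in braces in the theorem therefore tends to
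\begin{equation}\label{eq:target}
\big(1-\kappa'\delta^2E_{\rho\mu}\widehat u^2\big)/v.
\end{equation}

\emph{Step 3: the Bayes risk.} Suppose instead that the cells have independent Poisson($\mu$) numbers of participants. With probability tending to one there are at least $n$ participants in all, and $n$ of them chosen at random form an independent sample from $\P$. Any $\widehat\theta$ thus defines an estimator in the Poisson experiment with the same truncated risk, up to $o(1)$. Clip this estimator to $[-H/\sqrt n,H/\sqrt n]$. Its scaled squared error is then at most $\min\{n(\widehat\theta-\theta)^2,c\}$, with $c=4H^2$.

Given $\theta$, the data from the $n_0$ cells are independent and identically distributed, with a likelihood that is smooth in $\theta$. Let $I(\theta)$ be the Fisher information of one cell. It is continuous at zero by dominated convergence, since the score is bounded by a multiple of $1+N$. The van Trees inequality \citep{Gill} states that the Bayes mean squared error is at least the reciprocal of the mean Fisher information of the data plus that of the prior. Here it gives
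\begin{equation}\label{eq:vt}
\liminf_{n}E\min\{n(\widehat\theta-\theta)^2,c\}\ge\frac1{I(0)/\mu+10/H^2},
\end{equation}
where the expectation includes the prior.

If the type were observed, the score of a cell at $\theta=0$ would be
\[\dot\ell=\sum_{i\le N}\frac{(A_i-\pi)(Y_{1i}-\delta u)}{1-\delta^2u^2}+\delta\psi=\sum_{i\le N}(A_i-\pi)Y_{1i}+\delta(\psi-Uu)+O(\delta^2N).\]
We have $I(0)=E_\mu\dot\ell^2-E_\mu\var(\dot\ell\mid\text{cell data})$. Let $\delta\to0$. The first term is
\[\mu v+\delta^2(\mu vE_\mu u^2+E_\mu\psi^2)+O(\delta^4)=\mu v+\delta^2E_\mu(\psi-Uu)^2+O(\delta^4).\]
At $\delta=0$, the $Y_{1i}$ carry no information about the type. By dominated convergence, the second term is therefore $\delta^2\{E_\mu(\psi-Uu)^2-\mathcal J\}+o(\delta^2)$. Hence $I(0)=\mu v+\delta^2\mathcal J+o(\delta^2)$, and
\[\frac{\mu}{I(0)}=\frac1v\Big(1-\frac{\delta^2\mathcal J}{\mu v}\Big)+o(\delta^2).\]
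Under \eqref{eq:crit}, the bound \eqref{eq:vt} exceeds \eqref{eq:target} if we choose $\delta$ small and then $H$ large. It remains to construct types that satisfy \eqref{eq:crit}.

\emph{Step 4: the constant $\kappa(\rho)$.} Since $\rho\ge1/2$, the minimum in \eqref{eq:kappa} is attained at some $\ell\ge1$. We use the secret sharing scheme of \citet{Shamir}. Let $\mathbb F$ be a finite field of even order, and let $\chi:\mathbb F\to\{\pm1\}$ take each value equally often. A type is a polynomial $p$ over $\mathbb F$ of degree less than $\ell$, and $\nu$ is uniform. Put $u=\chi(p(0))$ and $\psi=\ell(1-\pi)u$.

A treated participant has label $(x,p(x))$, with $x$ uniform on $\mathbb F\setminus\{0\}$. All controls have one fixed label. Then $\widehat u=u$ if at least $\ell$ distinct values of $x$ occur in the cell, and $\widehat u=0$ otherwise.

Let $N_1$ and $N_0$ count the treated and control participants in the cell. As $\mu\to0$,
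\begin{align*}
\mathcal J&\le E_\mu\big[\{(1-\pi)(N_1-\ell)-\pi N_0\}^2\one\{N_1\ge\ell\}\big]\\
&=(1-\pi)^2\frac{(\pi\mu)^{\ell+1}}{(\ell+1)!}+\pi^2(1-\pi)\mu\frac{(\pi\mu)^\ell}{\ell!}+O(\mu^{\ell+2})\\
&=\mu v\,\frac{(\pi\mu)^\ell}{\ell!}\,\frac{1+\ell\pi}{\ell+1}+O(\mu^{\ell+2}).
\end{align*}
On the other hand, $E_{\rho\mu}\widehat u^2=\varrho\,(\rho\pi\mu)^\ell/\ell!+O(\mu^{\ell+1})$, where $\varrho$ is the probability that $\ell$ uniform nonzero elements of $\mathbb F$ are distinct. So \eqref{eq:crit} holds for small $\mu$ provided that
\[\kappa'>\frac{1+\ell\pi}{\varrho\,(\ell+1)\rho^\ell}.\]
The right side tends to $\kappa(\rho)$ as $\pi\to0$ and $|\mathbb F|\to\infty$. This proves the first claim.

\emph{Step 5: equal allocation.} Let $\pi=1/2$, $K=2$ and $\alpha\in(0,1)$. A type is a pair $(u,u')$. With probability $\alpha$, $u$ is a fair sign and $u'=0$. Otherwise, $u=0$ and $u'$ is a fair sign. The label is $Y_2=u+(2A-1)u'$, and $\psi=\alpha u'/\{2(1-\alpha)\}$.

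In a nonempty cell whose participants all belong to arm $a$, we have $\widehat u=\alpha Y_2$ and $\widehat\psi=\alpha(2a-1)Y_2/2$. If both arms occur, the type is revealed. So $\widehat\psi-U\widehat u$ vanishes when $N\le1$. When $N=2$, its mean square is $\alpha^2/4$ if the two arms agree, and $\alpha^2/\{4(1-\alpha)\}$ if they differ. Therefore
\[\mathcal J=\frac{\mu^2\alpha^2(2-\alpha)}{16(1-\alpha)}+O(\mu^3),\qquad E_{\rho\mu}\widehat u^2=\rho\mu\alpha^2+O(\mu^2).\]
Condition \eqref{eq:crit} holds for small $\mu$ if $\kappa'>(2-\alpha)/\{4\rho(1-\alpha)\}$. This threshold tends to $1/(2\rho)$ as $\alpha\to0$, which proves the second claim.\qed

\end{document}
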